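\documentclass{amsart}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{mthm}[thm]{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Casselman--Shahidi conjecture]{A short proof of the Casselman--Shahidi
conjecture for groups of classical type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casselman and Shahidi conjectured that the standard intertwining operator
attached to a generic tempered representation of a maximal Levi subgroup becomes
entire after division by a product of $L$-functions. Luo proved this for
quasi-split $p$-adic groups of classical type. We give a short proof that
computes no $L$-function and uses neither the classification of generic discrete
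series of classical groups nor their Langlands parameters. It shows by induction
that, on the half-plane $\re s<\frac12$, the leading Laurent coefficient of the
operator does not kill the generic constituent.
\end{abstract}
\maketitle

\section{Introduction}

Let $GL_k\times G_0$ be a maximal Levi subgroup of a quasi-split classical
$p$-adic group. Tempered representations $\tau$ of $GL_k$ and $\sigma$ of $G_0$,
with $\sigma$ generic, give a standard intertwining operator
\[
J(s,\tau,\sigma):\ \tau|\det|^s\rtimes\sigma\longrightarrow
\tau^*|\det|^{-s}\rtimes\sigma .
\]
Casselman and Shahidi \cite[p.~563]{CSh} conjectured that its poles are bounded
by those of a product of two Langlands--Shahidi $L$-functions. Such bounds are
needed in the study of Eisenstein series and of local zeta integrals; see the
introduction of \cite{Luo}.

The conjecture was proved for groups of classical type by Luo \cite{Luo}. He
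starts from the classification of generic discrete series and their parameters,
and expands each $L$-function in terms of supercuspidal data. He then factors the
operator in several ways, computes the resulting quotients of normalizing
factors, and examines their common poles one at a time. In
\cite[Remark~5]{Luo} he observes that the region $\re s>0$ is harmless, so that
one well-chosen factorization suffices at each stage. This is the shortest
earlier route we know. It still rests on the classification and on the computed
quotients.

We keep track of the leading coefficient at a pole instead of its order, and
prove the following statement.
\begin{quote}
\emph{At every point with $\re s<\frac12$, the leading Laurent coefficient of
$J(s,\tau,\sigma)$ does not kill the generic constituent.}
\end{quote}
This property passes to products and to restrictions of operators, so there are
no normalizing factors to compare. Two observations then give the proof.
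\begin{enumerate}[(i)]
\item On the strip $0\le\re s<\frac12$ the statement is immediate. Removing the
last term of a segment raises its center by exactly $\frac12$, so a segment with
negative center stays in the half-plane. This reduces us to supercuspidal $\tau$,
without any information on reducibility points.
\item Put $\rho=\tau^*|\det|^{-s}$, with $\tau$ supercuspidal and $\re s<0$.
Either $\sigma$ embeds in some $\rho\rtimes\sigma'$ and we pass to $\sigma'$, or
it does not and the operator has no pole. This alternative replaces the
classification.
\end{enumerate}

Several ingredients are borrowed. The two factorizations in
Lemma~\ref{lem:fact} are standard, and correspond to Ways~2 and~3 of \cite{Luo}.
The idea that generic subrepresentations control poles is due to Casselman and
Shahidi \cite{CSh}. Leading coefficients are composed and restricted in a similar
way for $GL_n$ in \cite{LM}. Lemma~\ref{lem:red} combines the basic Jacquet
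module computation behind the theory of $\rho$-derivatives \cite{Ja,AM} with the
open-cell argument known as Rallis's lemma \cite{Sh92}. About $L$-functions we use
only Shahidi's formula for the local coefficient and their holomorphy for
tempered data. Both are statements about scalar functions, and both are also used
in \cite{Luo}.

Section~\ref{sec:main} states the theorem and the results we quote.
Section~\ref{sec:proof} contains the proof. Section~\ref{sec:gen} extends it to
all groups of classical type.

\section{Main theorem}\label{sec:main}

Let $F$ be a finite extension of $\mathbb Q_p$. We identify groups with their
$F$-points. Representations are smooth, complex and of finite length, and
tempered ones are unitary. We write $I_P$ and $r_P$ for normalized induction and
the normalized Jacquet functor.

\subsection{Induced representations}\label{sec:ind}
Let $E$ be $F$ or a quadratic extension of $F$, with normalized absolute value
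$|\cdot|$. Let $V$ be a non-degenerate symplectic, quadratic or Hermitian space
over $E$. Let $G(V)$ be one of
\[
Sp(V),\qquad SO(V),\qquad GSpin(V),\qquad U(V),
\]
and assume that it is quasi-split. We include $GSpin$ for use in
Section~\ref{sec:gen}; see \cite{As,AS} for its Levi subgroups. In that case the
central subgroup $F^\times$ is assumed to act by a fixed unitary character.

Write $V=X\oplus V_0\oplus X^*$, where $X$ and $X^*$ are isotropic, in duality,
and orthogonal to $V_0$. The stabilizers $P$ of $X$ and $\bar P$ of $X^*$ are
opposite parabolic subgroups, with Levi subgroup
\[
M=GL(X)\times G(V_0)=GL(X^*)\times G(V_0).
\]
An irreducible representation of $M$ is $\pi\otimes\sigma$ in the first
description and $\pi^*\otimes\sigma$ in the second. Here $\pi^*$ is the
contragredient of $\pi$, Galois-conjugated for $U(V)$ and twisted by a unitary
character for $GSpin(V)$. We put
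\[
\pi\rtimes\sigma=I_P(\pi\otimes\sigma),\qquad
\pi^*\rtimes\sigma=I_{\bar P}(\pi\otimes\sigma).
\]
Since any isotropic subspace may serve as $X$, even orthogonal groups need no
separate convention. Induction for general linear groups is written $\times$. The
\emph{exponent} $e(\pi)\in\mathbb R$ is defined by requiring
$\pi|\det|^{-e(\pi)}$ to have unitary central character. Thus
$e(\pi^*)=-e(\pi)$.

\subsection{Intertwining operators}\label{sec:facts}
In this subsection $G$ is any quasi-split connected reductive group with a fixed
Whittaker datum. A representation of $G$, irreducible or not, is \emph{generic}
if it has a non-zero Whittaker functional. Let $P=MN$ be a parabolic subgroup,
with opposite $\bar P=M\bar N$. For a representation $\Pi$ of $M$, the
representations $I_P(\Pi)$ have the same composition factors for all $P$ with
Levi subgroup $M$. We call $\Pi$ generic if they are generic. This notion is
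compatible with conjugation in $G$ and with induction in stages. We quote five
standard facts.

\smallskip\noindent
\textbf{(F1)} \cite{Sha,Ro,CS}. Taking Whittaker functionals is an exact functor,
and an irreducible representation has at most one up to scalars. The space of
Whittaker functionals of $I_P(\Pi)$ has the same dimension as that of $\Pi$, for
a suitable Whittaker datum of $M$.

\smallskip
Now let $\Pi$ be irreducible and generic, so that $I_P(\Pi)$ has exactly one
generic constituent. Let $\chi$ be a positive unramified character of $M$ that is
strictly dominant for $P$, and put $\Pi_s=\Pi\otimes\chi^s$. We realize the
representations $I_P(\Pi_s)$ on one space by restricting functions to a good
maximal compact subgroup, and likewise for $\bar P$.

\smallskip\noindent
\textbf{(F2)} \cite[IV.1--3]{Wa}. The operator
\[
J(s):I_P(\Pi_s)\to I_{\bar P}(\Pi_s),\qquad
(J(s)f)(g)=\int_{\bar N}f(\bar ng)\,d\bar n\quad(\re s\gg0),
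\]
continues meromorphically, with a denominator independent of $f$, and is not
identically zero. If $\Pi$ is tempered, then $J(s)$ is holomorphic and non-zero
for $\re s>0$, and is a scalar multiple of an isometry at its regular points on
$\re s=0$.

\smallskip\noindent
\textbf{(F3)} \cite{CS}, \cite[\S3]{Sh81}. There are Whittaker functionals
$\lambda(s)$ on $I_P(\Pi_s)$ and $\lambda'(s)$ on $I_{\bar P}(\Pi_s)$ that are
entire in $s$ and non-zero for every $s$. The local coefficient $C(s)$ is the
meromorphic function defined by
\[
\lambda(s)=C(s)\,\lambda'(s)\circ J(s).
\]

Suppose that $P$ is maximal and $\Pi$ is tempered. Let $r_c$ be the part of the
adjoint representation of ${}^LM$ on ${}^L\mathfrak n$ spanned by the root spaces
of the coroots whose pairing with $\chi$ is $c$. Using Shahidi's $L$-functions,
put
\[
\alpha(s)=\prod_cL(cs,\Pi^\vee,r_c),\qquad \beta(s)=\prod_cL(1-cs,\Pi,r_c).
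\]

\noindent
\textbf{(F4)} \cite[Theorem~3.5 and \S7]{Sh90}, \cite[Theorem~1.1]{HO}. We have
$C=\varepsilon\beta/\alpha$, with $\varepsilon$ entire and nowhere zero. Each
$L(z,\cdot\,,r_c)$ above is the reciprocal of an entire function and has no pole
for $\re z>0$.

\smallskip\noindent
\textbf{(F5)} \cite{JS}. Let $\pi_1,\pi_2$ be irreducible essentially tempered
representations of general linear groups, with $e(\pi_1)<e(\pi_2)$. Then
$\pi_2\times\pi_1$ embeds in the space of Whittaker functions. In particular its
irreducible subrepresentations are generic.

\smallskip
For $G=G(V)$ we always take $\chi=|\det|$ on $GL(X)$, and write $J(s,\pi,\sigma)$
for the operator attached to $\Pi=\pi\otimes\sigma$. Up to translation by a Weyl
element, it is the operator called $M(s,\pi,\sigma)$ in \cite{Luo}. Only $c=1,2$
occur, and for tempered $\Pi=\tau\otimes\sigma$ the function $\alpha$ is the
normalizing factor of \cite{Luo}:
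\[
\alpha(s)=L(s,\tau\times\sigma)\,L(2s,\tau,r).
\]
Here $r$ is an exterior square, symmetric square or Asai representation, possibly
twisted, and one of the two factors may be absent. Since $c\le2$, (F4) gives
\begin{equation}\label{eq:half}
\beta(s)\text{ and }C(s)\text{ have no poles for }\re s<\tfrac12 .
\end{equation}

\begin{mthm}\label{main}
Let $\tau\otimes\sigma$ be an irreducible generic tempered representation of a
maximal Levi subgroup $GL(X)\times G(V_0)$ of $G(V)$. Then
$J^*(s)=\alpha(s)^{-1}J(s,\tau,\sigma)$ is holomorphic on $\mathbb C$.
\end{mthm}

\begin{rem}\label{rem:deg}
There are two degenerate orthogonal cases. If $V=X\oplus X^*$ is a plane, then
$P=G(V)$ and $J=C=1$. If $V_0$ is a hyperbolic plane, then $P$ is not maximal,
but (F4) still holds by multiplicativity and the proof below is unchanged. The
theorem for $O(V)$ follows by restriction to $SO(V)$. Indeed, the operator
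becomes a direct sum of at most two conjugate operators of the above kind, with
the same $\alpha$.
\end{rem}

As in \cite{Luo}, we obtain non-vanishing and the standard module theorem in this
setting. The latter is known for all quasi-split groups \cite{HM,HO}, and is not
used in our proof.

\begin{cor}\label{cor}
The operator $J^*(s)$ is non-zero for every $s$. If $\re s>0$ and the Langlands
quotient of $\tau|\det|^s\rtimes\sigma$ is generic, then
$\tau|\det|^s\rtimes\sigma$ is irreducible.
\end{cor}

\begin{proof}
We follow \cite{Luo}. For $\re s>0$, non-vanishing follows from (F2) and (F4).
For $\re s\le0$, the identity $\lambda=\varepsilon\beta\,\lambda'\circ J^*$ and
\eqref{eq:half} show that $J^*(s)$ has generic image. Hence, for $\re s>0$, there
is a map $\tau^*|\det|^{-s}\rtimes\sigma\to\tau|\det|^s\rtimes\sigma$ with generic
image. The Langlands quotient is a subrepresentation of its source. If it is
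generic, it therefore embeds in the standard module. It is also the unique
irreducible quotient of that module and has multiplicity one, so the module is
irreducible.
\end{proof}

\section{Proof of Main Theorem \ref{main}}\label{sec:proof}

In the general setting of \S\ref{sec:facts}, let $m$ be the integer for which
\[
J^0=\lim_{s\to0}s^mJ(s):\ I_P(\Pi)\longrightarrow I_{\bar P}(\Pi)
\]
exists and is non-zero. This \emph{leading coefficient} is $G$-equivariant. We
call $\Pi$ \emph{good} (for $P$) if the kernel of $J^0$ is not generic. By (F1),
it is equivalent to ask that the image of $J^0$ be generic, or that
$\lambda'(0)\circ J^0\ne0$. Goodness is unaffected by replacing $\chi$ with a
positive power, or by twisting $\Pi$ or $\chi$ by a character of $G$.

\begin{lem}\label{lem:crit}
\begin{enumerate}[\upshape(a)]
\item $\Pi$ is good if and only if $C(s)J(s)$ is holomorphic at $s=0$.
\item If all irreducible subrepresentations of $I_{\bar P}(\Pi)$ are generic,
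then $\Pi$ is good.
\item If $\Pi$ is tempered, then $\Pi$ is good.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Write $C(s)J(s)=s^{-k}(bJ^0+O(s))$ with $b\neq0$. By (F3),
$s^k\lambda(s)\to b\,\lambda'(0)\circ J^0$ as $s\to0$. Since $\lambda(0)\ne0$, we
have $k\ge0$, and $k=0$ exactly when $\lambda'(0)\circ J^0\ne0$.

(b) The image of $J^0$ contains an irreducible subrepresentation.

(c) Take the limit along the imaginary axis. By (F2), $J^0$ is a non-zero
multiple of an isometry, so it is injective.
\end{proof}

We say that $(\pi,\sigma)$ is good if $\pi\otimes\sigma$ is good in $G(V)$. For
general linear groups, we say that $(\pi_1,\pi_2)_{GL}$ is good if the leading
coefficient $\pi_1\times\pi_2\to\pi_2\times\pi_1$ has non-generic kernel. By
(F5) and Lemma~\ref{lem:crit}(b),(c),
\begin{equation}\label{eq:GL}
(\pi_1,\pi_2)_{GL}\text{ is good if $\pi_1,\pi_2$ are essentially tempered and }
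e(\pi_1)\le e(\pi_2).
\end{equation}

\begin{lem}\label{lem:fact}
Let $\pi\otimes\sigma$ be irreducible and generic. Then $(\pi,\sigma)$ is good in
each of the following cases, where $\pi_1,\pi_2,\rho,\sigma'$ are irreducible.
\begin{enumerate}[\upshape(a)]
\item $\pi\hookrightarrow\pi_1\times\pi_2$, and $(\pi_2,\sigma)$,
$(\pi_1,\pi_2^*)_{GL}$, $(\pi_1,\sigma)$ are good.
\item $\sigma\hookrightarrow\rho\rtimes\sigma'$, and $(\pi,\rho)_{GL}$,
$(\pi,\sigma')$, $(\rho,\pi^*)_{GL}$ are good.
\end{enumerate}
\end{lem}

\begin{proof}
The new inducing data are generic by (F1), so the hypotheses make sense. The
integral over $\bar N$ defining $J(s,\pi,\sigma)$ extends to the larger induced
representation. There it is a product of three standard operators
\cite[IV.1]{Wa}. Omitting the twists by $s$, these are
\begin{align*}
\text{(a)}\quad&\pi_1\times\pi_2\rtimes\sigma\to\pi_1\times\pi_2^*\rtimes\sigma
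\to\pi_2^*\times\pi_1\rtimes\sigma\to\pi_2^*\times\pi_1^*\rtimes\sigma,\\
\text{(b)}\quad&\pi\times\rho\rtimes\sigma'\to\rho\times\pi\rtimes\sigma'
\to\rho\times\pi^*\rtimes\sigma'\to\pi^*\times\rho\rtimes\sigma'.
\end{align*}
The arrows are parabolically induced from the operators of the three listed
pairs, up to rescaling $s$ and twisting by characters. Induction is exact, so by
(F1) their leading coefficients $A_1,A_2,A_3$ have non-generic kernels. The same
then holds for $A_3A_2A_1$ and for its restriction to $\pi\rtimes\sigma$. As
$\pi\rtimes\sigma$ is generic, this restriction is non-zero. It is therefore the
leading coefficient of $J(s,\pi,\sigma)$.
\end{proof}

Let $\rho$ be an irreducible supercuspidal representation of a general linear
group. An irreducible representation $\sigma$ of $G(V_0)$ is
\emph{$\rho$-reduced} if it embeds in no $\rho\rtimes\sigma'$ with $\sigma'$
irreducible, for any choice of isotropic subspace of $V_0$. In that case no
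Jacquet module of $\sigma$ along the stabilizer of an isotropic subspace has a
constituent $\rho\otimes\sigma''$. Indeed, since $\rho$ is supercuspidal, such
constituents make up a direct summand. An irreducible quotient of that summand
would give an embedding, by Frobenius reciprocity.

\begin{lem}\label{lem:red}
Let $e(\rho)>0$ and let $\sigma$ be $\rho$-reduced. Then $\rho\rtimes\sigma$ has
a unique irreducible subrepresentation, and $J(s,\rho^*,\sigma)$ is holomorphic
at $s=0$.
\end{lem}

\begin{proof}
Let $\Pi$ be the representation $\rho\otimes\sigma$ of $GL(X^*)\times G(V_0)$.
Then $I_{\bar P}(\Pi)=\rho\rtimes\sigma$ and $I_P(\Pi)=\rho^*\rtimes\sigma$. We
claim that $\Pi$ occurs only once in $r_{\bar P}I_{\bar P}(\Pi)$.

By the geometric lemma \cite[2.12]{BZ}, this module has a filtration indexed by
the $\bar P$-orbits of translates $Y$ of $X^*$. We may take $Y$ to be the sum of
its intersections with $X$, $V_0$ and $X^*$. The piece attached to $Y$ is induced
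from the stabilizer of $Y$ in $M$. It can have a constituent that is
supercuspidal on $GL(X^*)$ only if $GL(X^*)$ stabilizes $Y$. This leaves three
possibilities.
\begin{itemize}
\item If $Y=X^*$, the piece is $\Pi$.
\item If $Y=X$, then $GL(X^*)$ acts through $\rho^*$, whose exponent is negative.
\item If $Y\subset V_0$, then $GL(X^*)$ acts as it does on a Jacquet module of
$\sigma$, where $\rho$ does not occur.
\end{itemize}
This proves the claim. By Frobenius reciprocity, the Jacquet module of every
non-zero subrepresentation of $I_{\bar P}(\Pi)$ has $\Pi$ as a quotient. The
first assertion follows, because $r_{\bar P}$ is exact.

Suppose that $J$ has a pole at $0$. The map $f\mapsto(J^0f)(1)$ induces a
surjection $r_{\bar P}I_P(\Pi)\to\Pi$. If $f$ is supported in the open cell
$P\bar N$, then $(J(s)f)(1)$ is an integral over a fixed compact set. It is
entire, so $(J^0f)(1)=0$. These functions contribute a submodule isomorphic to
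$\Pi$ to $r_{\bar P}I_P(\Pi)$, and it lies in the kernel of the surjection. Thus
$\Pi$ occurs twice. This contradicts the claim, since $I_P(\Pi)$ and
$I_{\bar P}(\Pi)$ have the same composition factors.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main}]
\textbf{Step 1} (Reduction). We shall prove, for irreducible generic
$\pi\otimes\sigma$, that
\begin{equation}\label{eq:star}
(\pi,\sigma)\text{ is good if $\sigma$ is tempered, $\pi$ is essentially
tempered and }e(\pi)<\tfrac12.\tag{$\star$}
\end{equation}
This implies the theorem. For $\re s>0$, both $J$ and $1/\alpha$ are holomorphic.
At a point $s_0$ with $\re s_0\le0$, apply \eqref{eq:star} to
$\pi=\tau|\det|^{s_0}$. By Lemma~\ref{lem:crit}(a), $CJ$ is holomorphic at $s_0$.
By (F4), so is $J/\alpha=(\varepsilon\beta)^{-1}CJ$.

\medskip\noindent
\textbf{Step 2} (The supercuspidal case). Let $\rho$ be supercuspidal with
$e(\rho)>0$, and let $\rho^*\otimes\sigma$ be irreducible and generic. We show
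that $(\rho^*,\sigma)$ is good whenever $\sigma$ is tempered.

If $\sigma$ is tempered and $\rho$-reduced, then $J$ is holomorphic at the point
in question by Lemma~\ref{lem:red}, and so is $C$ by \eqref{eq:half}. Hence
Lemma~\ref{lem:crit}(a) applies.

It remains to treat $\sigma$ that is not $\rho$-reduced. Here we drop
temperedness and use induction on $\dim V_0$. Write
$\sigma\hookrightarrow\rho\rtimes\sigma'$, induced from the stabilizer of
$Y\subset V_0$. The pairs $(\rho^*,\rho)_{GL}$ and $(\rho,\rho)_{GL}$ are good by
\eqref{eq:GL}. By Lemma~\ref{lem:fact}(b), it suffices to show that
$(\rho^*,\sigma')$ is good.

If $\sigma'$ is not $\rho$-reduced, this is the induction hypothesis. If
$\sigma'$ is $\rho$-reduced, then by Lemma~\ref{lem:red} the only irreducible
subrepresentation of $\rho\rtimes\sigma'$ is $\sigma$, which is generic. But
$\rho\rtimes\sigma'$ is the target of the leading coefficient for
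$(\rho^*,\sigma')$, so Lemma~\ref{lem:crit}(b) applies. (The two copies of
$\rho\rtimes\sigma'$ are conjugate by an element of $GL(X^*\oplus Y)\subset G(V)$
that exchanges $X^*$ and $Y$. So ``generic'' has the same meaning for both.)

\medskip\noindent
\textbf{Step 3} (Induction). We prove \eqref{eq:star} by induction on $\dim X$,
keeping $\sigma$ fixed. Put $e=e(\pi)$.

If $0<e<\frac12$, then $J$ and $C$ are holomorphic at the point in question, by
(F2) and \eqref{eq:half}, and Lemma~\ref{lem:crit}(a) applies. If $e=0$, use
Lemma~\ref{lem:crit}(c). If $e<0$ and $\pi$ is supercuspidal, use Step~2.

Finally, let $e<0$ and let $\pi$ be non-supercuspidal. If $\pi$ is not
essentially square-integrable, it embeds in $\pi_1\times\pi_2$ with $\pi_1,\pi_2$
essentially tempered of exponent $e$. Otherwise, by \cite[\S9]{Ze}, we have
$\pi=\delta_a|\det|^e$ with $a\ge2$. Here $\delta$ is unitary supercuspidal and
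$\delta_a$ is the unique irreducible subrepresentation of
$\delta|\det|^{(a-1)/2}\times\dots\times\delta|\det|^{-(a-1)/2}$. Then
\[
\pi\hookrightarrow\pi_1\times\pi_2,\qquad
\pi_1=\delta_{a-1}|\det|^{e+\frac12},\quad\pi_2=\delta|\det|^{e-\frac{a-1}2}.
\]
In both cases
\[
e(\pi_1)<\tfrac12,\qquad e(\pi_2)<\tfrac12,\qquad e(\pi_1)+e(\pi_2)<0 .
\]
By the first two inequalities and induction, $(\pi_1,\sigma)$ and
$(\pi_2,\sigma)$ are good. By the third and \eqref{eq:GL}, $(\pi_1,\pi_2^*)_{GL}$
is good. Lemma~\ref{lem:fact}(a) completes the proof.
\end{proof}

\section{Main Theorem \ref{main} for groups of classical type}\label{sec:gen}

As in \cite[\S4]{Luo}, the type of a quasi-split group refers to its root system
relative to a maximal split torus. We say that $G$ is of \emph{classical type} if
every irreducible component of this system is of type $A$, $B$, $C$, $D$ or $BC$.
The triality forms have relative type $G_2$, so they count as exceptional and are
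not treated here.

For a maximal parabolic subgroup $P=MN$, let $\chi$ be the character attached to
the corresponding fundamental weight, as in \cite{Sh90}. The representations
$r_c$ of \S\ref{sec:facts} are then the usual $r_1,\dots,r_t$.

\begin{thm}\label{gen}
Let $G$ be a quasi-split connected reductive group of classical type over $F$.
Let $P=MN$ be a maximal parabolic subgroup, and let $\Pi$ be an irreducible
generic tempered representation of $M$. Then
\[
\prod_{i=1}^tL(is,\Pi^\vee,r_i)^{-1}\,J(s)
\]
is holomorphic on $\mathbb C$.
\end{thm}

\begin{proof}
As in Step~1, it suffices to prove the following statement.
\begin{quote}
$\mathrm S(G)$: for all $P$ and $\Pi$ as in the theorem, $\Pi_s$ is good whenever
$\re s\le0$.
\end{quote}
For maximal $P$, the character $\chi$ is unique up to positive powers and
characters of $G$. So $\mathrm S(GL_n)$ holds by \eqref{eq:GL}, and
$\mathrm S(G(V))$ holds by \eqref{eq:star}.

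Let $G'$ be the simply connected cover of the derived group of $G$, and let
$P'=M'N$ be the preimage of $P$. We use two facts from \cite{Si} and
\cite[\S2]{Ta}. First, the pull-back of an irreducible tempered representation of
$M$ to $M'$ is a finite direct sum of irreducible tempered representations, whose
classes are conjugate under $M$. Second, if $G'\to G$ is injective, every
irreducible tempered representation of $M'$ is such a summand.

Write $\Pi|_{M'}=\bigoplus_j\Pi'_j$. Since $P'\backslash G'=P\backslash G$, the
pull-back of $I_P(\Pi_s)$ is $\bigoplus_jI_{P'}(\Pi'_{j,s})$, and
$J=\bigoplus_jJ_j$. The $J_j$ are conjugate under $M$, so they have the same
order at every point. Hence the leading coefficient of $J$ is the direct sum of
theirs. The groups $G$ and $G'$ have the same maximal unipotent subgroup. So
$\Pi$ is generic if and only if some $\Pi'_j$ is, and then $j$ is unique. For
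this $j$, the representation $\Pi_s$ is good if and only if $\Pi'_{j,s}$ is. We
conclude that $\mathrm S(G')$ implies $\mathrm S(G)$, and that the converse holds
when $G'\to G$ is injective.

For $G$ of classical type, $G'$ is a product of restrictions of scalars of groups
$SL_n$, $SU(V)$, $Sp(V)$ and $Spin(V)$, taken over finite extensions of $F$. A
maximal parabolic subgroup is proper in only one factor, and restriction of
scalars does not change the group of points. So it suffices to prove $\mathrm S$
for these four groups. They are simply connected, and are the derived groups of
$GL_n$, $U(V)$, $Sp(V)$ and $GSpin(V)$, for which $\mathrm S$ is already known.
\end{proof}

\end{document}
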